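\documentclass[12pt,reqno]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[margin=1.1in]{geometry}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\titleformat{\section}{\bfseries\centering}{\thesection}{0.5em}{\MakeUppercase}
\newcommand{\addperiod}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\addperiod}

\begin{document}
\title{\textbf{\textsc{Racing and Pacing under Any Hazard}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fudenberg--Koh game, in which firms choose how fast to develop a technology that risks a common disaster when it outruns a safety threshold. Their three Markov regimes were established for two firms and a concave hazard. We extend them to any number of firms and any nondecreasing hazard, and show that the best symmetric plan is always a Markov perfect equilibrium outcome. We then ask when the outcome is unique. Perpetual racing is the only subgame perfect outcome if and only if risk is low and a firm with inactive rivals would have finite value. Pacing is never the only subgame perfect outcome: however high the risk, some equilibrium ends in disaster with probability one. For continuous concave hazards, that equilibrium can be Markov.
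\end{abstract}

\section{Introduction}

Proposals to slow frontier AI development ask competing firms to give up profits in order to reduce a risk that they share. Fudenberg and Koh (2026a), henceforth FK, model this problem and summarize it with three regimes: only racing at low risk, both racing and pacing at intermediate risk, and only pacing at high risk. If that summary is right, a sufficiently dangerous technology restrains its own developers. But FK's main theorem concerns two particular strategy profiles, two firms, and a concave hazard, which excludes tipping points and accelerating risk. Do the three regimes describe every equilibrium, under every hazard?

We study FK's game with $n\geq2$ firms. Each firm chooses a development speed between zero and one while a safety threshold advances at speed $g$. Disaster arrives at a rate that depends on how far the most capable firm is above the threshold. We require only that this rate be nondecreasing.

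Our first result extends FK's main theorem to this setting. The regimes are determined by the \emph{excess hazard}, which compares the risk of racing forever from a given distance with the risk of staying there. Its supremum replaces FK's effective hazard, and their two cutoffs are unchanged. The best symmetric plan is always a Markov perfect equilibrium (MPE) outcome, though it may pace at a positive distance above safety.

Next, we determine exactly when ``only racing'' holds across all subgame perfect equilibria (SPE). FK give a sufficient condition on discounting. We give a necessary and sufficient one: risk must be low, and a firm whose rivals never move must have finite value.

Finally, we show that ``only pacing'' is false. For every nonzero hazard, some SPE ends in disaster with probability one. Perpetual racing remains an SPE outcome up to $n$ times FK's upper cutoff. Under a constant hazard it does so at every level of risk if $g<1-1/n$. Restricting attention to MPE does not remove certain disaster when the hazard is continuous and concave, as in FK's linear example. We do not settle whether pacing can be the unique MPE outcome for other hazards, such as those that jump at the threshold.

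\textbf{Related work.} The results draw on three literatures.

\emph{AI races.} We take from FK the model, the racing guarantee, the design of the pacing profile, and the idea of checking a follower's incentives by comparing frontier paths. Their proof uses concavity to reduce the leader's problem to optimal stopping, and we replace that reduction. Turn-taking and trigger strategies appear in their Propositions 2 and 3. Fudenberg and Koh (2026b) study irreversible stopping, and Gan (2026) studies many labs that choose constant research shares.

\emph{Punishments.} Our history-dependent equilibria use the stick-and-carrot structure of Abreu (1986). The carrot is an agreement to match speeds, in the spirit of the matching strategies of Kalai and Stanford (1985).

\emph{Investment games.} In the Markov equilibrium of Theorem~\ref{thm:never}, firms invest at full speed until they reach a stopping surface, a device from Fudenberg and Tirole (1983). Our comparison of optimal paths is a monotone comparative statics argument in the style of Topkis (1978).

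\section{Model}

\subsection{Capabilities and risk}
Firm $i\in\{1,\dots,n\}$ has capability $A_{it}$ and chooses its speed $\dot A_{it}\in[0,1]$. The frontier is $A_t=\max_iA_{it}$, the safety threshold is $X_t=X_0+gt$ with $g\in(0,1)$, and $D_t=A_t-X_t$. The state is $S=(A_1,\dots,A_n,X)$. Speeds $1$, $g$, and $0$ are called \emph{racing}, \emph{pacing}, and \emph{pausing}. A \emph{tie} is a state at which all capabilities are equal, and a \emph{safety tie} also has $D=0$.

Disaster arrives at rate $\lambda(D_t)$ and ends all profits. The hazard $\lambda:\mathbb R\to[0,\infty)$ is nondecreasing, left-continuous, and zero on $(-\infty,0]$. Write $\Lambda_t=\int_0^t\lambda(D_s)\de s$ and $\bar\lambda=\sup\lambda\leq\infty$. We call the hazard \emph{concave} if it satisfies FK's assumptions: $\lambda(D)=\lambda_0+\phi(D)$ for $D>0$, where $\phi$ is continuous, nondecreasing, concave, and $C^2$ on $(0,\infty)$, with $\phi(0)=0$.

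\subsection{Payoffs}
Flow profit is $\pi_i=\exp\{\alpha A_i-b\sum_{j\neq i}A_j\}$, where $b=\beta/(n-1)$ and $\alpha>\beta>0$. The discount rate is $r>\alpha-\beta$. Put
\[
c=\alpha-\beta,\qquad v=1-g,\qquad \delta=r-c.
\]
Firm $i$'s payoff is the integral of its \emph{discounted flow} $f_{it}=e^{-rt-\Lambda_t}\pi_i(S_t)$. Its \emph{normalized payoff} at date $t$ is $z_{it}=\int_t^\infty f_{is}\de s/f_{it}$.

We measure development by its shortfall from racing. Firm $i$'s \emph{slack} is $U_{it}=t-(A_{it}-A_{i0})$, and the frontier's is $U_t=t-(A_t-A_0)$. Their derivatives $u_{it}$ and $u_t$ lie in $[0,1]$, and
\begin{equation}\label{eq:flow}
D_t=D_0+vt-U_t,\qquad
\frac{\de}{\de t}\log f_{it}=-\delta-\lambda(D_t)-\alpha u_{it}+b\sum_{j\neq i}u_{jt}.
\end{equation}

\subsection{Strategies, paths, and equilibrium}
We use FK's definitions. A strategy is a progressively measurable rule that assigns a speed to each feasible history of states. It is \emph{Markov} if it is a Borel function of the current state. The distance between two histories is the difference in their lengths plus the uniform distance between their stopped paths. For a profile $\sigma$, let
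\[
K[\sigma](h)=\bigcap_{\varepsilon>0}\overline{\operatorname{co}}\,\{\sigma(h'):\ h'\text{ is within }\varepsilon\text{ of }h\}.
\]
A continuation is \emph{admissible} if its speeds lie in $K[\sigma](h_t)$ almost everywhere. Admissible continuations exist after every history, can be restricted and concatenated, and depend only on the current state when $\sigma$ is Markov (FK, Lemma 3, whose proof does not use $n=2$).

Each firm's \emph{assigned payoff} after a history is the supremum of its payoffs over admissible continuations. A profile is an SPE if no firm can raise its assigned payoff after any history by changing its strategy. An MPE is an SPE in Markov strategies. An \emph{outcome} is an admissible path that attains every firm's assigned payoff.

Firms may evaluate a profile on different paths, so an equilibrium need not have an outcome. Our constructions make no use of such disagreement.

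\begin{definition}[Exact equilibrium]
An equilibrium is \emph{exact} if, after every history, assigned payoffs are finite and one admissible path attains all of them.
\end{definition}

\section{Equilibrium}

\subsection{The two profiles}
If all firms race forever from distance $D$, or all pace forever at that distance, their normalized payoffs are respectively
\[
R(D)=\int_0^\infty e^{-\delta t-\int_0^t\lambda(D+vs)\de s}\de t,
\qquad
p(D)=\frac1{\delta+vc+\lambda(D)}.
\]
Define the \emph{excess hazard} and its supremum by
\[
\theta(D)=\frac1{R(D)}-\delta-\lambda(D)\geq0,\qquad \theta^*=\sup_D\theta(D).
\]
Then $p(D)\geq R(D)$ if and only if $\theta(D)\geq vc$. FK's effective hazard is $\lambda^{\mathrm{eff}}=\theta(0)$, and $\theta(D)\leq\theta(0)$ for $D<0$.

The \emph{racing profile} $\sigma^R$ prescribes speed one everywhere. To define its counterpart, take a firm on the frontier and let $G\in\mathbb R^{n-1}$ list its leads over the others. Suppose that each of them races until it catches up and then matches the firm's speed. The firm's value, divided by $e^{cA}$, is given by the \emph{frontier problem}
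\begin{equation}\label{eq:frontier}
L(D,G)=\max_U\int_0^\infty e^{-\delta t-cU_t-\Lambda_t}\mu(G-U_t)\de t,
\qquad \mu(G)=e^{b\sum_jG_j^+}.
\end{equation}
Here $U_t$ is subtracted from each coordinate, and negative coordinates are allowed. The \emph{cartel value} $C(D)=L(D,0)$ is the best normalized payoff on any path along which the firms stay tied. Lemma~\ref{lem:frontier} shows that \eqref{eq:frontier} has a pointwise largest solution $\hat U(D,G)$.

\begin{definition}[Pacing]
In the \emph{pacing profile} $\sigma^P$, a firm strictly behind the frontier races. A firm on the frontier chooses the initial speed of the slowest optimal path, $1-\limsup_{m\to\infty}m\hat U_{1/m}(D,G)$.
\end{definition}

\subsection{Markov Perfect Equilibria}

\begin{theorem}[Three regimes for every hazard]\label{thm:main}
For every $n$ and every hazard, $\sigma^P$ is an exact MPE, and from any tie it gives each firm the cartel value.
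\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{Low risk.} If $\theta(D)<(1-g)(\alpha-\beta)$ for every $D$, then $\sigma^R$ is an exact MPE, and no SPE outcome has the firms tied and pacing from some date on.
\item \emph{Intermediate risk.} If $\theta(D)\geq(1-g)(\alpha-\beta)$ for some $D$ and $\theta^*\leq(1-g)\alpha$, then $\sigma^R$ is an exact MPE. From a safety tie, $\sigma^P$ races to a finite distance $D^*\geq0$ and paces there forever.
\item \emph{High risk.} If $\theta^*>(1-g)\alpha$, then $\sigma^P$ has the outcome described in (b), and $\sigma^R$ is not an MPE.
\end{enumerate}
\end{theorem}

For concave hazards, FK's Lemma 6 shows that pacing at $D=0$ is cartel-optimal when $\lambda^{\mathrm{eff}}\geq vc$, and its proof shows that $\log R$ is convex on $(0,\infty)$. Since $\theta=-vR'/R$ there, we get $\theta^*=\lambda^{\mathrm{eff}}$ and $D^*=0$. This recovers their Theorem 1, up to tie-breaking in $\sigma^P$.

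Without concavity, $\lambda^{\mathrm{eff}}$ can be uninformative. Under a tipping point $\lambda(D)=\bar\lambda\mathbf 1\{D>d_0\}$, it tends to zero as $d_0$ grows. Yet $\theta^*=\theta(d_0)=\bar\lambda$, and the firms pace at $d_0$ whenever $\bar\lambda\geq vc$.

The main difficulty is the follower's incentive, since it might hope to slow the frontier by falling back. We show that a larger lead always makes the frontier advance weakly faster, and that regularization admits no path slower than the prescribed one.

\subsection{When only racing survives}

\begin{theorem}[Uniqueness of racing]\label{thm:unique}
Perpetual joint racing is the unique SPE outcome from a safety tie if and only if
\[
\theta(D)<(1-g)(\alpha-\beta)\ \text{ for every }D
\qquad\text{and}\qquad
r>\max\{\alpha g,\ \alpha-\bar\lambda\}.
\]
\end{theorem}

The second condition says that a firm whose rivals pause forever has finite value. If it fails, the firms can take turns developing, with turns long enough to repay those who wait. If it holds, any restraint requires promised rewards that eventually outgrow what the technology can deliver. Under both conditions racing is also the unique MPE outcome. The turn-taking equilibria use history dependence.

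FK's Theorem 2(a) obtains uniqueness at low risk when $r+\lambda^{\mathrm{eff}}>(\alpha^2+\beta^2)/(\alpha-\beta)$, which implies our second condition. With $\alpha=2$, $\beta=1$, $g=1/2$, and a constant hazard of $1/4$, their requirement is $r>4.75$, while the exact one is $r>1.75$. With an unbounded hazard and $g\leq1-\beta/\alpha$, no extra discounting condition is needed.

\subsection{Pacing is never the only outcome}
At high risk, a leader may be unwilling to race forever. Shorter punishments remain credible. Define
\begin{equation}\label{eq:W}
W(S)=\max\Big\{\int_0^\infty e^{-\delta t-\alpha\sum_iU_{it}-\Lambda_t}\de t:\ \sum_iu_{it}\leq1\Big\},
\end{equation}
where the maximum is over capability paths from $S$. This is the value to a fictitious agent who may slow one firm at a time and bears that firm's loss.

\begin{proposition}[Credible punishments]\label{prop:punish}\leavevmode
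\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Some exact SPE gives every firm normalized payoff $W(S)$ from every initial state $S$.
\item Suppose a path has finite payoffs and $z_{it}\geq W(S_t)$ for all $i$ and $t$. If $\theta^*\leq v\alpha$, or if the path has no interval on which all firms race, then it is an outcome of an exact SPE.
\end{enumerate}
\end{proposition}

The punishment is a finite race followed by a truce in which capability gaps are frozen. A leader joins the race because any lead it gives up is lost for good.

\begin{theorem}[Disaster at every level of risk]\label{thm:never}
Suppose $\bar\lambda>0$ and the firms start from a safety tie.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{Certain disaster.} Some exact SPE has an outcome in which disaster occurs with probability one and the firms never settle into permanent pacing.
\item \emph{Perpetual racing.} Perpetual joint racing is an SPE outcome if $\theta^*\leq n(1-g)\alpha$. It is also one if $\lambda$ is constant on $(0,\infty)$, at any level, and $g<1-1/n$.
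\item \emph{Markov strategies.} If the hazard is concave with $\lambda_0=0$, some exact MPE has an outcome in which disaster occurs with probability one and the firms never pace.
\end{enumerate}
\end{theorem}

At high risk, the outcomes in (a) and (c) involve small, recurring excursions above safety, so disaster is certain but may be distant. The strategies in (c) depend on capability levels, as FK's definition permits, and not just on distances from safety. Part (b) shows that high risk need not rule out perpetual racing. This is consistent with FK's Theorem 2(b), which assumes $g>1/2$. We do not claim that the conditions in (b) are necessary.

\section*{References}
{\small\parindent0pt\parskip3pt
Abreu, D. (1986). Extremal equilibria of oligopolistic supergames. \emph{Journal of Economic Theory} 39, 191--225.

Fudenberg, D. and A. Koh (2026a). Cooperating against catastrophe. arXiv:2609.28291.

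Fudenberg, D. and A. Koh (2026b). Racing to ruin. arXiv:2607.27638.

Fudenberg, D. and J. Tirole (1983). Capital as a commitment: Strategic investment to deter mobility. \emph{Journal of Economic Theory} 31, 227--250.

Gan, L. (2026). Prizes, shared hazard, and the speed of frontier AI. arXiv:2611.04266.

Kalai, E. and W. Stanford (1985). Conjectural variations strategies in accelerated Cournot games. \emph{International Journal of Industrial Organization} 3, 133--152.

Topkis, D. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research} 26, 305--321.\par}

\appendix
\section{Proofs}

\subsection{Verification and the racing value}
A path that follows the prescribed speeds almost everywhere is admissible. If a firm is told to race on an open set of histories, then under any deviation by another firm it races at almost every date at which the history is in that set. To verify an exact equilibrium, we exhibit the prescribed path and show that no path consistent with the rivals' strategies gives a firm more. Note that $u\leq u_i$ almost everywhere when firm $i$'s rivals race. Statements about derivatives along paths hold almost everywhere.

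\begin{lemma}[Racing value]\label{lem:race}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Along every path, $\frac{\de}{\de t}\log R(D_t)=-\theta(D_t)(1-u_t/v)$.
\item If $\theta(D_t)\leq v\eta$ for all $t$, then $\int_0^\infty e^{-\delta t-\eta U_t-\Lambda_t}\de t\leq R(D_0)$.
\item On an SPE outcome with finite payoffs, $z_{it}\geq R(D_t)$ for all $i$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(D)=\exp\{(\delta D+\int_0^D\lambda)/v\}$. Then $R(D)=M(D)\int_D^\infty\de x/(vM(x))$. So $R$ is locally Lipschitz, and $vR'=(\delta+\lambda)R-1=-\theta R$ except at the countably many jumps of $\lambda$. At almost every date when $D_t$ is a jump level, $\dot D_t=0$. This proves (i).

For (ii), call the integrand $y_t$. By (i), $\frac{\de}{\de t}(y_tR(D_t))=-y_t[1+R(\eta-\theta/v)u_t]\leq-y_t$. Now integrate.

For (iii), the outcome attains the assigned payoffs after each of its histories, since a better continuation could otherwise be concatenated. A firm that races forever has at least the flow, and at most the hazard, that it would have under joint racing.
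\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first study the frontier problem. A \emph{state} here is a pair $(D,G)$, which moves to $(D+vt-U_t,G-U_t)$.

The value $L$ is at most $\mu(G)/\delta$, nonincreasing in $D$, and convex in $G$, and $\log L$ is $b$-Lipschitz in each $G_j$. Pausing for time $h/g$ gives $L(D,G)\geq e^{-(r+\beta+\lambda(D))h/g}L(D-h,G)$. Hence $L$ is locally Lipschitz. Slack paths form a compact set under locally uniform convergence. Because $\lambda$ is lower semicontinuous, Fatou's lemma makes the objective upper semicontinuous in the state and the path. So optimal paths exist, and limits of optimal paths are optimal. By dynamic programming, the \emph{loss}
\[
\ell_t=(\delta+cu_t+\lambda(D_t))L-\mu-\frac{\de L}{\de t}
\]
is nonnegative along every path. It vanishes almost everywhere exactly when the path is optimal.

\begin{lemma}[A larger lead speeds up the frontier]\label{lem:frontier}
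There is a pointwise largest optimal slack path $\hat U(D,G)$. Each of its tails is the largest optimal path from the state reached, and $\hat U_t$ is upper semicontinuous in the state. If $H\geq0$, then $\hat U(D,G+H)\leq\hat U(D,G)$.
\end{lemma}

\begin{proof}
The maximum of two optimal paths has zero loss, so it is optimal. A maximizer of $\int e^{-t}U_t\de t$ among optimal paths is therefore the largest. The tail property follows by concatenation. Semicontinuity holds because limits of optimal paths are optimal.

For the last claim, define at date $t$ and slack $y$
\[
\rho=\frac{L(D+vt-y,G+H-y)}{L(D+vt-y,G-y)},\quad
m=\frac{\mu(G+H-y)}{\mu(G-y)},\quad
k=\frac{\mu(G-y)}{L(D+vt-y,G-y)}.
\]
The ratio $m$ is bounded and nonincreasing in $y$, so $0<\rho\leq m$. Also $k\geq\delta$. Moreover, $k$ is nonincreasing in $y$. Indeed, a larger $y$ lowers the hazard along any continuation and, by convexity of $\log\mu$, raises $\mu(G-y-x)/\mu(G-y)$ for each $x\geq0$. Along any slack path,
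\[
\dot\rho=k(\rho-m)+\rho\,(\ell/L-\ell^H/L^H),
\]
where the superscript refers to the problem with initial leads $G+H$.

Let $U=\hat U(D,G)$ and $U'=\hat U(D,G+H)$, and use primes for quantities evaluated along $U'$. Suppose $U'>U$ on a maximal interval $(t_1,t_2)$, and put $\Delta=\rho'-\rho$. Along $U$ we have $\ell=0$, and along $U'$ we have $\ell^H=0$. So on this interval
\[
\dot\Delta\geq k'\Delta+k'(m-m')+(k-k')(m-\rho)+\rho'\ell'/L'\geq k'\Delta+\rho'\ell'/L'.
\]
Since $\Delta(t_1)=0$, any positive loss $\ell'$ would make $\Delta$ positive and then grow at rate at least $\delta$. This is impossible, because $\Delta$ is bounded and $\Delta(t_2)=0$ if $t_2<\infty$. Thus $\ell'=0$. Replacing $U$ by $U'$ on $(t_1,t_2)$ then gives a larger optimal path from $(D,G)$, a contradiction.
\end{proof}

Define
\[
\partial L(D,G)=\sup_{h>0}\frac{L(D,G)-L(D,G-h)}h,\qquad
q=(\delta+vc+\lambda(D))L+v\,\partial L-\mu.
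\]
By convexity, $\partial L$ is the left derivative along the diagonal in $G$. It is lower semicontinuous, and hence so is $q$. One can read $q$ as the loss from pacing.

\begin{lemma}[Local structure]\label{lem:local}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $q>0$ at a state, there is an $h>0$ such that every optimal path from every nearby state either races throughout $[0,h]$ or pauses throughout $[0,h]$.
\item Along every path, $\ell_t=0$ at almost every date at which $q\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an optimal path from a nearby state $(D,G)$. The \emph{direct path} to level $D_h$ races if $D_h\geq D$ and pauses otherwise. It takes time $h-w$ for some $w\geq0$ and uses slack $U_h-vw$. Denote its cumulative hazard by $\Lambda^*$. We show that $w=0$.

If the direct path races, the speed limits give $D_t\geq D+v(t-w)$. If it pauses, they give $D_t\geq D-gt$ and $U_t\geq t-gw$. In both cases,
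\[
\Lambda_h\geq\Lambda^*_{h-w}+w\lambda(D-h),
\]
and on $[0,h-w]$ the optimal path's integrand exceeds the direct path's by at most $O(w)$. On $[h-w,h]$ its integrand is at most $\mu(G)$. By convexity,
\[
L(D_h,G-U_h+vw)\geq L+vw\,\partial L,
\]
where $L$ and $\partial L$ are evaluated at $(D_h,G-U_h)$. So taking the direct path and then continuing optimally gains at least
\[
w\big[(\delta+vc+\lambda(D-h))L+v\,\partial L-\mu(G)-O(h)\big].
\]
By lower semicontinuity, the bracket is positive when $h$ and the neighborhood are small. Optimality forces $w=0$.

(ii) Almost every $t$ is a Lebesgue point of $u$, $\ell$, and $\lambda(D_\cdot)$ at which either $\lambda$ is continuous at $D_t$ or $\dot D_t=0$. From such a date, follow the path for time $h$, return directly to level $D_t$, and then play optimally. The round trip takes time $h'=O(h)$, uses slack $vh'$, and has cumulative hazard $\lambda(D_t)h'+o(h)$. By convexity, $L(D_t,G_t-vh')\geq L-vh'\partial L$, so this plan yields at least $L-h'q-o(h)$. It yields at most $L-h\ell_t+o(h)$. Hence $q\leq0$ implies $\ell_t=0$.
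\end{proof}

Call a state \emph{slow} if $\hat U_t>0$ for all $t>0$, and let $Z$ be the closure of the set of slow states. By Lemma~\ref{lem:frontier}, lowering $G$ keeps a state in $Z$. Call a slack path \emph{allowed} if $u_t=0$ at almost every date when the state is outside $Z$. The tail property shows that $\hat U$ is allowed.

\begin{lemma}[No allowed path is slower]\label{lem:allowed}
Every allowed path satisfies $U\leq\hat U$.
\end{lemma}

\begin{proof}
Since $Z$ is closed, the allowed paths form a compact set. This set is closed under maxima and concatenation. So there is a largest allowed path $\bar U$, and each of its tails is at least the path $\hat U$ from the state reached. It suffices to show that $\bar U$ has zero loss.

At a state outside $Z$, both $\bar U$ and $\hat U$ race for a positive time, so there is no loss. Where $q\leq0$, Lemma~\ref{lem:local}(ii) applies. A state in $Z$ with $q>0$ is a limit of slow states. By Lemma~\ref{lem:local}(i), their paths $\hat U$ pause throughout a common interval $[0,h]$. By upper semicontinuity, so does $\hat U$ from the limit state. Then $\bar U$ pauses too, and again there is no loss.
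\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the racing profile.} Against racing rivals $U\leq U_i$, so firm $i$'s normalized payoff is at most $\int e^{-\delta t-\alpha U_t-\Lambda_t}\de t$. If $\theta^*\leq v\alpha$, Lemma~\ref{lem:race}(ii) bounds this by $R(D)$, and $\sigma^R$ is an exact MPE. If $\theta(D)>v\alpha$, then $R(D)<1/(\delta+v\alpha+\lambda(D))$. A strict leader at $D$ then gains by pacing briefly before it races. If $\theta<vc$ everywhere, then $p<R$, and Lemma~\ref{lem:race}(iii) excludes tied pacing.

\emph{Step 2: the prescribed path.} The profile $\sigma^P$ is Borel because $\hat U_t$ is semicontinuous. Let $\hat A$ be the frontier generated by $\hat U$, and give firm $j$ capability $\min\{\hat A_t,A_{j0}+t\}$. By the tail property, this path follows $\sigma^P$. A firm that starts on the frontier receives $e^{cA_0}L(D,G)$.

Now let firm $i$ deviate, and let $A$ be the resulting frontier. Each rival races when it is strictly behind, and also when $(D,G)\notin Z$. Both conditions are open. The first gives
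\begin{equation}\label{eq:rivals}
A_{jt}=\min\{A_t,A_{j0}+t\}\quad(j\neq i),\qquad A_{it}\leq\min\{A_t,A_{i0}+t\}.
\end{equation}
If $i$ starts on the frontier, \eqref{eq:rivals} bounds its payoff by $e^{cA_0}L(D,G)$.

\emph{Step 3: a follower's deviation.} Suppose $i$ starts $G_i>0$ behind. While $U_t<G_i$, it is strictly behind, so the frontier slows only when the actual state is in $Z$. The actual leads are at least $G-U_t$, so $(D_t,G-U_t)\in Z$ at those dates. Thus $U$ is allowed until it reaches $G_i$. By Lemma~\ref{lem:allowed}, $A_t\geq\hat A_t$ up to the prescribed catch-up date $\tau=\inf\{t:\hat U_t=G_i\}$.

Up to $\tau$, then, the deviator has no more capability than prescribed, its rivals have no less, and the hazard is no lower. This settles the case $\tau=\infty$. Otherwise, $\tilde A_t=\min\{A_t,A_{i0}+t\}$ for $t\geq\tau$ is a feasible frontier path from the prescribed state at $\tau$. The deviator's capability is at most $\tilde A_t$. Each rival's is at least $\min\{\tilde A_t,A_{j0}+t\}$, and the hazard is at least $\lambda(\tilde A_t-X_t)$. So its continuation payoff is at most the value of the frontier problem at that state, which is its prescribed continuation payoff. Hence $\sigma^P$ is an exact MPE.

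\emph{Step 4: the outcome from a safety tie.} For $G\leq0$ we have $q=C/p-1\geq0$. Let $\Sigma=\{D\geq0:C(D)=p(D)\}$, which is closed. An optimal path from $D=0$ stays nonnegative, since replacing $D_t$ by $D_t^+$ raises profits and adds no risk. By Lemma~\ref{lem:local}(i), it cannot switch between racing and pausing before it reaches $\Sigma$. So it races until then.

If $\Sigma$ is empty, then $R=C>p$ on $[0,\infty)$, and we are in case (a). Otherwise let $D^*=\min\Sigma$. Pacing at $D^*$ is optimal, so the slowest optimal path never rises above $D^*$. It races at every level in $[0,D^*)$, so it never falls below $D^*$ after arriving there.
\end{proof}

\subsection{Proof of Proposition \ref{prop:punish}}
\leavevmode

\emph{Step 1: properties of $W$.} As in the frontier problem, the maximum in \eqref{eq:W} is attained and $W$ is upper semicontinuous. Since $U\leq\sum_iU_i$ and $c<\alpha$, we have $R(D)\leq W(S)\leq C(D)$. If $\theta^*\leq v\alpha$, Lemma~\ref{lem:race}(ii) gives $W=R$. Let $E$ be the closure of $\{S:W(S)>R(D)\}$. We claim that $W<C$ on $E$.

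Suppose $W(S)=C(D)$. Any slack makes the objective in \eqref{eq:W} strictly less than $C(D)$. So racing is its only solution, and $C(D)=R(D)$. Then $C=R$ on $[D,\infty)$. Hence $\theta\leq vc$ there, and racing is the only solution of \eqref{eq:W} from any such level. Since $\theta$ is upper semicontinuous, $\theta<v\alpha$ on $(D-\eta,\infty)$ for some $\eta>0$. As the initial state tends to $S$, solutions of \eqref{eq:W} converge to racing. So from states near $S$, they pass level $D$ without falling to $D-\eta$, and race thereafter. Lemma~\ref{lem:race}(ii) gives $W=R$ near $S$, so $S\notin E$.

\emph{Step 2: the strategies.} Let $T(D,d)$ be the normalized payoff from racing jointly from $D$ to $d\geq D$ and then receiving $C(d)$. It is continuous, $T(D,D)=C(D)$, and $T(D,d)\geq R(D)=T(D,\infty)$. A \emph{qualifying race} is an interval $[s',s]$ on which all firms race, with
\[
S_{s'}\in E\qquad\text{and}\qquad T(D_{s'},D_s)\leq W(S_{s'}).
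\]
Step 1 implies $s'<s$. A history $h_t$ is a \emph{truce} if it contains a qualifying race $[s',s]$ and all capability gaps are constant on $[s,t]$. These conditions are preserved under limits, so the truces form a closed set. At a truce, every firm uses the speed that $\sigma^P$ prescribes at a tie with the current $D$. At every other history, every firm races.

\emph{Step 3: verification.} After a truce, the prescribed path gives each firm $C(D)$. Suppose firm $i$ deviates. At almost every date, either the history is not a truce and the rivals race, or it is a truce and all speeds are equal. In both cases $\alpha u_i-b\sum_{j\neq i}u_j\geq cu$. By \eqref{eq:flow}, the deviator gets at most $C(D)$.

Now suppose $h_t$ is not a truce. The prescribed path races until its first truce date $\tau^*\leq\infty$ and gives $z^*=T(D_t,D_{\tau^*})$. We have $z^*\geq W(S_t)$. Otherwise $S_t\in E$, and by continuity a qualifying race starting at $t$ would end before $\tau^*$.

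Under a deviation, let $\tau>t$ be the first truce date. The rivals race until $\tau$, so up to that date the path is feasible in \eqref{eq:W} and the deviator's flow is proportional to the integrand there. If $\tau=\infty$, it gets at most $W(S_t)$. Otherwise a qualifying race $[s',\tau]$ ends at $\tau$, and the continuation payoff at $\tau$ is at most $C(D_\tau)$.
\begin{itemize}
\item If $s'\geq t$, the continuation payoff at $s'$ is at most $T(D_{s'},D_\tau)\leq W(S_{s'})$. By dynamic programming in \eqref{eq:W}, the deviator gets at most $W(S_t)$.
\item If $s'<t$, all firms race on $[t,\tau]$. So $\tau=\tau^*$, and the deviator gets at most $z^*$.
\end{itemize}
The profile is therefore an exact SPE. At $t=0$ the case $s'<t$ cannot occur, so $z^*=W(S_0)$. This proves (a).

\emph{Step 4: supporting a path.} For (b), prescribe the given path's speeds at histories that coincide with it, and use Step 2 elsewhere. These histories form a closed set. None is a truce, because either $E$ is empty or the path has no interval of joint racing. If play leaves the path at date $t$, every qualifying race starts at some $s'\geq t$ for the same reason. Step 3 then bounds firm $i$'s continuation payoff by $W(S_t)\leq z_{it}$. \qed

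\subsection{Proof of Theorem \ref{thm:unique}}
Normalize $A_{i0}=X_0=0$. In Steps 1--3, assume both conditions. Racing is an outcome by Theorem~\ref{thm:main}.

\emph{Step 1: a bound on payoffs.} Choose $D_1\geq0$ with $r+\lambda(D_1)>\alpha$. Since $r>\alpha g$, we can choose $\psi\geq0$ with $(\alpha-r)/v<\psi<r/g$. Let $d_i=A_i-X=vt-U_i$. Along any path, the derivative of $\log f_i+\psi(D_1-d_i)^+$ is at most $\alpha-r-\lambda(D_1)$ when $d_i>D_1$. Otherwise it is at most $\max\{\psi g-r,\ \alpha-r-\psi v\}$. All three numbers are negative. So payoffs are finite and, for a constant $K_0$,
\begin{equation}\label{eq:ceiling}
\log z_{it}\leq K_0+\psi(U_{it}-vt)^+.
\end{equation}

\emph{Step 2: promised rewards grow.} Fix an SPE outcome. By Lemma~\ref{lem:race}(iii), $y_i=\log(z_i/R(D))\geq0$. By \eqref{eq:flow} and Lemma~\ref{lem:race}(i),
\[
\dot y_i=\frac{1-e^{-y_i}}{R(D)}+\alpha u_i-b\sum_{j\neq i}u_j-\frac{\theta(D)u}v.
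\]
Put $\Theta_t=\int_0^t\theta(D_s)u_s\de s/v$. Since $\theta<vc$ and the firms start tied, $\Theta\leq cU\leq cU_i$. Define $w_i=y_i-cU_i+\Theta\leq y_i$ and $w=\sum_iw_i$. The speed terms cancel in the sum, leaving
\begin{equation}\label{eq:growth}
\dot w=\sum_i\frac{1-e^{-y_i}}{R(D)}\geq0,\qquad w_0\geq0.
\end{equation}

\emph{Step 3: they would grow too fast.} Lemma~\ref{lem:race}(i) gives
\[
w_i=\log z_i-\log R(0)-cU_i+\int_0^t\theta(D_s)\de s.
\]
Because $0\leq U_i\leq t$, we have $\psi(U_i-vt)^+-cU_i\leq\delta't$, where $\delta'=(\psi g-c)^+<\delta$. Let
\[
\xi_t=\int_0^t(\delta+\theta(D_s))\de s,\qquad \kappa=\frac{\delta'+vc}{\delta+vc}<1.
\]
Since $\theta<vc$, we have $\delta'+\theta\leq\kappa(\delta+\theta)$. So \eqref{eq:ceiling} yields $w_i\leq K_1+\kappa\xi$ for a constant $K_1\geq0$. Now use $1/R\geq\dot\xi$ and $1-e^{-y_i}\geq w_i^+/(1+w_i^+)$ in \eqref{eq:growth} to get
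\[
\dot w\geq\frac{\dot\xi\,w}{1+K_1+\kappa\xi}.
\]
If $w$ were ever positive, it would grow at least like $\xi^{1/\kappa}$. This contradicts $w\leq n(K_1+\kappa\xi)$, since $\xi\to\infty$. Hence $w\equiv0$, and \eqref{eq:growth} gives $y_i\equiv0$. Then $\sum_i(cU_i-\Theta)=0$, so $\Theta=cU=cU_i$ for every $i$. Since $\theta<vc$, all slack is zero.

\emph{Step 4: necessity.} If the first condition fails, $\sigma^P$ gives another outcome. Suppose it holds but $r\leq\max\{\alpha g,\alpha-\bar\lambda\}$. Let the firms move one at a time in rotation. The active firm uses speed $(r+\lambda(D_t))/\alpha$ while the others pause.

This defines a feasible path. If $r\leq\alpha g$, the speed is $r/\alpha$ and no firm passes safety. Otherwise the speed lies in $(g,1]$. It is a known function of time while the active firm is behind. Once that firm is on the frontier, $D$ solves a separable equation with a positive right side.

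The active firm's discounted flow is constant, and each other firm's falls at rate at least $r$. End each turn when the active firm has collected $1/\delta$ times its discounted flow in its previous turn, or $1/\delta$ if this is its first turn. Flows never rise, so every turn lasts at least $1/\delta$. Each firm's flow therefore falls geometrically across its turns, and payoffs are finite. At any date, firm $i$'s next turn alone yields at least $f_{it}/\delta$. So $z_{it}\geq1/\delta\geq R(D_t)=W(S_t)$, and Proposition~\ref{prop:punish}(b) applies. \qed

\subsection{Proof of Theorem \ref{thm:never}}

\begin{proof}[Proof of (a)]
If $\theta^*\leq v\alpha$, use $\sigma^R$. Otherwise $p(d)>R(d)$ for some $d\geq0$, so $C(0)>R(0)$. The optimal path races through $[0,D^*]$, so $C>R$ on that interval. By Step 1 of the proof of Proposition~\ref{prop:punish}, $W<C$ at ties with these distances. Upper semicontinuity and compactness give $\eta>0$ such that $W\leq C-\eta$ at ties with $D\in[0,D^*+\eta]$. Also $\lambda(d)>0$ for every $d>D^*$, since otherwise racing to $d$ and pacing there would beat pacing at $D^*$.

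Keep the firms tied, and let them move at speed $1-\varepsilon$ until they reach $D^*$. In each later unit of time, they move at speed $1-\varepsilon$ for a period $\varepsilon$, pause until they are back at $D^*$, and pace for the remainder. As $\varepsilon\to0$, $z_{it}-C(D_t)\to0$ uniformly in $t$. So Proposition~\ref{prop:punish}(b) applies for small $\varepsilon$. Each excursion adds the same positive amount to $\Lambda$, so $\Lambda_\infty=\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
From a tie, $\sum_iU_i\geq nU$. If $\theta^*\leq nv\alpha$, Lemma~\ref{lem:race}(ii) gives $W(S_0)=R(0)$. If $g<1-1/n$, every path in \eqref{eq:W} has $U_t\leq t/n<vt$ for $t>0$, so it stays strictly above safety. Under a constant hazard, slack then has no benefit, and again $W(S_0)=R(0)$.

In the SPE of Proposition~\ref{prop:punish}(a), joint racing is admissible after every history. Indeed, a short extension in which exactly one firm pauses is not a truce, so it prescribes racing. The racing path thus attains every firm's assigned payoff.
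\end{proof}

\begin{proof}[Proof of (c)]
By FK's Lemma 6, there is a $\bar D\geq0$ such that $C=R$ on $[\bar D,\infty)$. In particular $\theta\leq vc$ there. Fix $\varepsilon,k\in(0,1)$, to be chosen small.

\emph{Step 1: racing in blocks.} Let $Y(D)$ be the best normalized payoff of tied firms that alternate pauses of any length, possibly zero, with races of length exactly $\varepsilon$. Then $R\leq Y\leq C$, and $Y$ is nonincreasing. Since an initial pause is feasible, $Y$ is locally Lipschitz and
\begin{equation}\label{eq:pause}
0\leq-gY'(D)\leq(r+\lambda(D))Y(D)-1.
\end{equation}
Set $Y'=0$ where the derivative does not exist, which preserves \eqref{eq:pause}. Let $N(D,d)$ be the payoff from racing from $D$ to $d$ and then receiving $Y(d)$. Then $Y(D)\geq N(D,D+v\varepsilon)$. Let $\mathcal P$ be the open set on which this inequality is strict.

Pausing forever is strictly suboptimal, because a block is a pure gain once $D<-v\varepsilon$. So some finite pause is optimal. It is therefore optimal to pause while $D\in\mathcal P$ and otherwise start a block.

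\emph{Step 2: the strategies.} Let $\Phi=(1-k)A+k\sum_iA_i/n$. Call the sets $\{\Phi=m\varepsilon\}$, $m\in\mathbb Z$, \emph{sheets}. All firms pause if the state is on a sheet and $D\in\mathcal P$. Otherwise all race. Let $x\in[0,\varepsilon)$ be the distance from $\Phi$ up to $\varepsilon\mathbb Z$, and put $d=D+vx$. Joint racing raises $\Phi$ at rate one, so the prescribed path gives every firm normalized payoff $N(D,d)$.

\emph{Step 3: verification.} Let firm $i$ deviate. We show that $\frac{\de}{\de t}(f_iN)\leq-f_i$ and that $N$ never jumps up. Integration then bounds the deviator's payoff by the prescribed one.

Since $\Phi$ is strictly increasing in each capability, all firms pause while the state stays on a sheet. There $N=Y$, and \eqref{eq:pause} gives the inequality. On leaving a sheet, $N$ weakly falls from $Y(D)$ to $N(D,D+v\varepsilon)$.

Off the sheets the rivals race, so $u\leq u_i$. If $D>\bar D$, then $N=R(D)$, and the inequality follows from Lemma~\ref{lem:race}(i) and $\theta\leq vc$. Suppose $D\leq\bar D$. Write $\gamma(D,y)=[(\delta+\lambda(D))y-1]/v$. With $M$ as in Lemma~\ref{lem:race},
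\[
N_D=\gamma(D,N),\qquad
N_d=\frac{M(D)}{M(d)}\big[Y'(d)-\gamma(d,Y(d))\big],\qquad
\dot d=-gu+vk\Big(\frac{u_i}n-u\Big).
\]
Hence
\begin{equation}\label{eq:sheet}
\frac{\de}{\de t}\log(f_iN)=-\frac1N-\alpha u_i+\frac{u(-N_D-gN_d)+vk(u_i/n-u)N_d}N.
\end{equation}
By \eqref{eq:pause},
\[
-N_D-gN_d\leq-\gamma(D,N)+\frac{M(D)}{M(d)}\big[cY(d)+\gamma(d,Y(d))\big].
\]
On $(-\infty,\bar D+1]$ the hazard is bounded and uniformly continuous. On that range $Y$, $1/Y$, and $Y'$ are bounded independently of $\varepsilon$. So the right side is $cN+o(1)$ uniformly as $\varepsilon\to0$, and $N_d/N$ is bounded. Since $c<\alpha$ and $u\leq u_i$, the right side of \eqref{eq:sheet} is at most $-1/N$ for small $\varepsilon$ and $k$. The profile is an exact MPE, and its prescribed path uses only speeds zero and one.

\emph{Step 4: disaster is certain.} Suppose $\Lambda_\infty<\infty$ on this path. Concavity and $\bar\lambda>0$ give $\lambda>0$ on $(0,\infty)$, and $D_t$ is Lipschitz, so $\limsup D_t\leq0$. Hence infinitely many blocks are preceded by a pause.

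Take such a block, with peak distance $m$. Start it $h$ earlier and pause for an extra $h$ afterward. This raises capability by $h$ for a period $\varepsilon-h$, never lowers it, and leaves the later path unchanged. Cumulative hazard rises by at most $(2+1/v)h\lambda(m+h)$. In normalized terms, the gain is at least a fixed positive multiple of $h\varepsilon$, and the loss is $O(h\lambda(m+h))$. For a late block and small $h$, $\lambda(m+h)$ is arbitrarily small because $\lambda_0=0$. The change is then profitable, contradicting optimality in Step 1.
\end{proof}

\end{document}
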